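# Convergence to the Brownian net by Lindeberg swapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun and Swart proved that weakly branching, coalescing random walks converge to the Brownian net. We give a short proof of their theorem, at full strength and in the original topology. A swapping argument shows that the joint laws of left-most and right-most walks form a Cauchy sequence, without ever analysing their sticky interaction. An exact lattice identity then recovers all other paths from these walks.

## 1. Introduction

### The theorem

Call $(x,t)\in\mathbb Z^2$ *even* or *odd* according to the parity of $x+t$. Give the even sites independent pairs $(\omega^-_{x,t},\omega^+_{x,t})$, equal to $(-1,-1)$, $(1,1)$ or $(-1,1)$ with probabilities $\frac{1-\beta}2$, $\frac{1-\beta}2$ and $\beta$. Draw arrows from $(x,t)$ to $(x+\omega^\pm_{x,t},t+1)$.

A *path* $\pi$ consists of a starting time $\sigma_\pi\in[-\infty,\infty]$ and a continuous function $[\sigma_\pi,\infty]\cap\mathbb R\to[-\infty,\infty]$. Write $\dagger$ for the unique path with starting time $\infty$. For $\pi\ne\dagger$ put $\bar\pi(t)=\tanh\pi(t\vee\sigma_\pi)$. Paths form the Polish space $\Pi$ of [11, §1.2]. In it, $\pi_n\to\pi$ means that $\sigma_{\pi_n}\to\sigma_\pi$ and, if $\pi\neq\dagger$, that $\bar\pi_n\to\bar\pi$ locally uniformly. Let $\mathcal K(\Pi)$ be the space of nonempty compact subsets of $\Pi$, with the Hausdorff topology.

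Let $\mathcal U_\beta$ consist of all paths with starting time in $\mathbb Z\cup\{\pm\infty\}$ that follow arrows or are constantly $+\infty$ or $-\infty$. The map $S_\varepsilon(x,t)=(\varepsilon x,\varepsilon^2t)$ acts on paths and on sets of paths.

The *Brownian web* $\mathcal W$ is the closure in $\Pi$ of a family of coalescing standard Brownian motions started from the points of $\mathbb Q^2$. Almost surely it has exactly one path starting at the origin. Both statements are part of its defining characterization [6, Theorem 2.1].

**Theorem** (Sun–Swart [11, Theorem 1.1]). *There are $\mathcal K(\Pi)$-valued random variables $\mathcal N_b$, $b\ge0$, with the following properties.*

**(a)** *If $\varepsilon_n\to0$ and $\beta_n/\varepsilon_n\to b$, then the sets $U_n=S_{\varepsilon_n}(\mathcal U_{\beta_n})$ are $\mathcal K(\Pi)$-valued random variables and converge in law to $\mathcal N_b$.*

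**(b)** *$S_\varepsilon(\mathcal N_b)$ has the law of $\mathcal N_{b/\varepsilon}$ for every $\varepsilon>0$.*

**(c)** *$\mathcal N_b$ has the law of $\mathcal W$ if and only if $b=0$.*

The limit $\mathcal N_b$ is called the Brownian net.

### Previous proofs

The proof in [11, §§2–5] first builds the limit and then proves convergence to it. It has five stages.

1. Prove that a sticky stochastic differential equation for one left-most and one right-most path is well posed.
2. Construct systems of many such paths by induction over collision times, and from them the left-right Brownian web.
3. Show that the "hopping" and "wedge" constructions of the net agree. This uses the dual Brownian web and the Tóth–Werner classification of its special points [13].
4. Prove convergence of the lattice walks to the objects in stages 1 and 2. This uses the invariance principle for the Brownian web [6].
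5. Sandwich every subsequential limit between the two constructions.

Schertzer, Sun and Swart [10, Theorem 6.11] turned this plan into convergence criteria, and it is the simplest route I know. It is followed for other models by Etheridge, Freeman and Straulino [4] and by Ravishankar and Saha [9]. Newman, Ravishankar and Schertzer [8] construct the net differently, by marking special points of the web. Sun, Swart and Yu [12] treat the harder case of walks that can cross, using sticky Brownian webs and an auxiliary invariant measure.

### What is new

The contribution is a proof that needs none of the five stages. It rests on two facts.

- **Finitely many left-most and right-most walks converge jointly** (Proposition 2). We exchange one lattice model for another, one thin time slab at a time. For the events we test, a sticky pair can matter within a slab only if it faces two contradictory requirements. The event then has probability zero in both models. Apart from rare slabs, what remains is the central limit theorem for one walk.
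- **A path with prescribed points on its left and right exists exactly when certain pairs of dual walks stay ordered** (Lemma 1). This passes to the limit and gives an explicit formula, (9), for the net.

Parts (a) and (b) use only textbook tools: Donsker's theorem, Arzelà–Ascoli, general facts on weak convergence, and basic properties of one Brownian motion. The Brownian web appears only in (c), through its definition. I do not reprove the further characterizations of the net in [11], which are separate theorems there.

Several ingredients are borrowed. Dual walks are due to Arratia [1]. Lemma 1 is a lattice counterpart of the wedge and "fish-trap" ideas of [11], and describing a limit by crossing events is in the spirit of [2]. The tightness proof is the barrier argument of [6]. Swapping goes back to Lindeberg [7], and it has been used for uniqueness of the critical stochastic heat flow [3, 14]. Interpolating between a process and its dual is classical [5, §4.4].

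## 2. Walks and dual walks

A *type* is a sign $\theta\in\{-1,+1\}$.

- The *$\theta$-walk* steps from the even site $(x,t)$ to $(x+\omega^\theta_{x,t},t+1)$.
- The *dual $\theta$-walk* runs backward in time. It steps from the odd site $(y,t+1)$ to $(y-\omega^\theta_{y,t},t)$.

We interpolate both linearly. They have four elementary properties.

**(W1) Independence.** A $\theta$-walk has i.i.d. steps $\pm1$ of mean $\theta\beta$. For a dual $\theta$-walk the mean is $-\theta\beta$. Walks running in the same direction read different arrows until two of them meet. So they can be coupled to agree with independent walks up to the first meeting.

**(W2) Order.** Arrow paths cannot change order without meeting at a site, and $\omega^-\le\omega^+$. So no arrow path crosses a $+$-walk from left to right, or a $-$-walk from right to left. For walks $X,X'$ of types $\theta\le\theta'$, the relation $X\le X'$ persists once it holds. For dual walks $Y,Y'$ of types $\theta\le\theta'$, the relation $Y\ge Y'$ persists backward in time.

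**(W3) Duality.** If $X$ is a walk and $Y$ a dual walk of the same type, then $Y-X$ has constant, nonzero sign. Indeed, let $X(t)=x$ and $Y(t+1)=y$. If $x=y$, then $Y-X=-\omega^\theta_{x,t}$ at both times $t$ and $t+1$. Otherwise $|y-x|\ge2$, and at both times $Y-X$ has the sign of $y-x$.

**(W4) Symmetry.** The map $(y,t)\mapsto(-y,1-t)$ turns dual $\theta$-walks into the $\theta$-walks of the configuration $(\omega_{-z})_z$, which has the same law as $\omega$.

Write $t_z$ for the time coordinate of a point $z$, and $Y_z^\theta$ for the dual $\theta$-walk from an odd site $z$. A point $(x,t)$ is *left of* a path $\pi$ if $x<\pi(t)$, and *right of* $\pi$ if $x>\pi(t)$.

**Lemma 1.** *Let $u\in\mathbb Z$, and let $A,B$ be finite sets of odd sites with times at least $u$. Some path of $\mathcal U_\beta$ starting at time $u$ has $A$ on its left and $B$ on its right if and only if*

$$Y^+_z<Y^-_w\ \text{ on }[u,t_z\wedge t_w]\qquad\text{for all }z\in A,\ w\in B.\tag{1}$$

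*Proof.* A constant path $\pm\infty$ qualifies only if $A$ or $B$ is empty, and then (1) is vacuous. So it suffices to treat arrow paths.

First consider one step. Let $(\lambda,t+1)$ and $(\rho,t+1)$ be odd sites. An even site $(x,t)$ has an arrow into the interval $(\lambda,\rho)$ if and only if

$$\lambda<\rho,\qquad x+\omega^+_{x,t}>\lambda,\qquad x+\omega^-_{x,t}<\rho.$$

These conditions suffice because the tips of its arrows are at most $2$ apart, so they cannot straddle the interval. By (W3) they are equivalent to

$$\lambda<\rho\quad\text{and}\quad\lambda-\omega^+_{\lambda,t}<x<\rho-\omega^-_{\rho,t}.\tag{2}$$

This remains true, with the obvious reading, for $\lambda=-\infty$ or $\rho=\infty$.

Now put

$$\lambda(t)=\max\{Y_z^+(t):z\in A,\ t_z\ge t\},\qquad\rho(t)=\min\{Y_w^-(t):w\in B,\ t_w\ge t\},$$

with $\max\emptyset=-\infty$ and $\min\emptyset=\infty$. Call an even site $(x,t)$ *viable* if some arrow path from it passes on the correct side of all points of $A$ and $B$ with times at least $t$. We claim that $(x,t)$ is viable if and only if

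$$\lambda(t)<x<\rho(t)\quad\text{and}\quad\lambda(s)<\rho(s)\text{ for all integers }s>t.$$

For large $t$ this is trivial. In general, $(x,t)$ is viable exactly when it is on the correct side of the points at time $t$ and has an arrow to a viable site. Apply (2) to $\lambda(t+1)$ and $\rho(t+1)$. Dual walks of one type keep their order, so a dual step commutes with the maximum and with the minimum. The claim for $t$ therefore follows from the claim for $t+1$.

Between two distinct odd sites at time $u$ there is an even site. So a viable site exists at time $u$ if and only if $\lambda(s)<\rho(s)$ for all integers $s\ge u$. This is (1). ∎

**Rescaling.** From now on $\varepsilon_n\to0$ and $\beta_n/\varepsilon_n\to b$. *Model $n$* is the configuration with parameter $\beta_n$, rescaled by $S_{\varepsilon_n}$. Put $t^n=\varepsilon_n^2\lfloor t/\varepsilon_n^2\rfloor$. A walk or dual walk "from $(x,t)$" in model $n$ starts at a site $(x^n,t^n)$ of the appropriate parity with $|x^n-x|\le\varepsilon_n$.

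By Donsker's theorem, each single walk converges to a Brownian motion with drift $\pm b$. In particular, for fixed $r,\tau>0$ with $r\ge2b\tau$,

$$\mathbb P(\text{a given walk moves by at least } r\text{ within time }\tau)\le2e^{-r^2/(8\tau)}+o(1).\tag{3}$$

Changing $r$ and $\tau$ by $o(1)$ on the left does not affect this bound. We also use that distribution functions converge uniformly in the central limit theorem.

## 3. The swapping argument

**Proposition 2.** *In model $n$, start walks of types $\theta_1,\dots,\theta_m$ at a common time from positions $a_i^n\to a_i$, and run them for a lattice time $T_n\to T>0$. Their endpoints converge jointly in law. The limit depends only on $b$, $T$, $(\theta_i)$ and $(a_i)$. The same holds for dual walks.*

*Proof.* It suffices to prove convergence for forward walks. Interleaving two sequences of models then shows that they have the same limit, and (W4) gives the dual statement.

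Translate, and replace $\varepsilon_n$ by $\varepsilon_n/\sqrt{T_n}$ and $b$ by $b\sqrt T$. We may then assume that the walks $X^n_i$ run from time $0$ to time $1$. Their endpoints are tight, so it is enough to show that for each $c\in\mathbb R^m$ the numbers

$$p_n=\mathbb P\big(\theta_iX_i^n(1)<\theta_ic_i\text{ for all }i\big)$$

form a Cauchy sequence. Indeed, these are the values of the joint distribution function of $(\theta_iX^n_i(1))_i$.

Take two **independent** models $n$ and $n'$. Let $X_i=X_i^n$, and let $Y_i$ be the dual $\theta_i$-walk from $(c_i,1)$ in model $n'$. Fix an integer $L\ge2+2b$ and set

$$N=L^5,\qquad h=L^{-2}.$$

Below, $o(1)$ refers to $n,n'\to\infty$ with $L$ fixed, and constants $C$ depend only on $m$.

Cut each model into slabs at the times $k/N$, $k\in\mathbb Z$, rounded down to its own lattice. For $0\le k\le N$, let $X_{i,k}$ and $Y_{i,k}$ be the positions at the $k$th cut, and put

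$$\Delta_{i,k}=\theta_i(Y_{i,k}-X_{i,k}),\qquad q_k=\mathbb P(\Delta_{i,k}>0\text{ for all }i).$$

Thus $q_k$ uses model $n$ below the cut and model $n'$ above it. By the central limit theorem, moving a threshold by $o(1)$ changes a probability by $o(1)$. Together with (W3) in model $n'$, this gives

$$q_N=p_n+o(1),\qquad q_0=p_{n'}+o(1).\tag{4}$$

**Step 1: one swap.** Fix $0\le k<N$. Condition on all the values $x_i=X_{i,k}$ and $y_i=Y_{i,k+1}$. In both models, the arrows between cuts $k$ and $k+1$ are independent of these values. Put

$$d_i=\theta_i(y_i-x_i),\qquad\xi_i=\theta_i(X_{i,k+1}-x_i),\qquad\xi_i'=\theta_i(y_i-Y_{i,k}).$$

Then $\Delta_{i,k+1}=d_i-\xi_i$ and $\Delta_{i,k}=d_i-\xi_i'$. Hence $q_{k+1}=\mathbb Ef$ and $q_k=\mathbb Ef'$, where

$$f=\mathbb P(\xi_i<d_i\ \forall i\mid x,y),\qquad f'=\mathbb P(\xi'_i<d_i\ \forall i\mid x,y).$$

The conditional law of each single $\xi_i$ or $\xi_i'$ does not depend on $(x,y)$. It converges to the normal law with mean $b/N$ and variance $1/N$, whose distribution function we call $G$.

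Call an index $i$ *critical* if $|d_i|\le h$. Call slab $k$ *bad* if there are critical indices $i,j$ with $\theta_i\ge\theta_j$ such that

$$0<x_j-x_i\le4h\qquad\text{or}\qquad0<y_i-y_j\le4h.\tag{5}$$

Suppose the slab is not bad. Call two critical indices $i,j$ *neighbours* if $|x_i-x_j|\le2h$ or $|y_i-y_j|\le2h$. Both distances are then at most $4h$. Label the neighbours so that $\theta_i\ge\theta_j$. Since (5) fails,

$$x_j\le x_i\qquad\text{and}\qquad y_i\le y_j.$$

There are two cases.

*Case 1: some neighbours have different types.* Then $\theta_i=+1$ and $\theta_j=-1$. By (W2), both $X_{j,l}\le X_{i,l}$ and $Y_{i,l}\le Y_{j,l}$ hold for $l=k$ and for $l=k+1$. So at both cuts

$$\Delta_{i,l}+\Delta_{j,l}=(Y_{i,l}-Y_{j,l})+(X_{j,l}-X_{i,l})\le0.$$

The two terms cannot both be positive. Therefore $f=f'=0$.

*Case 2: any two neighbours have the same type.* Exchanging the roles of $i$ and $j$ shows that neighbours have $x_i=x_j$ and $y_i=y_j$. They thus impose the same condition. Let $I$ be the set of critical indices with such repetitions removed. Its points $x_i$ are more than $2h$ apart, and so are its points $y_i$.

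Since $h^2N=L$, (3) shows that, outside an event of probability $Ce^{-L/8}+o(1)$, no walk moves by $h$ within the slab. When no walk does, each non-critical condition holds exactly if $d_i>0$. Moreover, in each model the walks indexed by $I$ do not meet, so by (W1) they agree with independent walks. Hence both $f$ and $f'$ are within $Ce^{-L/8}+o(1)$ of

$$\prod_{i\text{ not critical}}\mathbf 1\{d_i>0\}\ \prod_{i\in I}G(d_i),$$

uniformly in $(x,y)$.

Combining the two cases,

$$|q_{k+1}-q_k|\le\mathbb P(\text{slab }k\text{ is bad})+Ce^{-L/8}+o(1).\tag{6}$$

**Step 2: bad slabs are rare.** Consider $L^4\le k<N-L^4$. Fix $i,j$ with $\theta_i\ge\theta_j$, and let

$$E_k=\{0<X_{j,k}-X_{i,k}\le4h\}.$$

On $E_k$ the two walks have not yet met, by (W2). The next $L$ slabs have total duration $h^2+o(1)$. For independent walks, the change in $X_j-X_i$ over this period is asymptotically normal, with mean at most $0$ and variance $2h^2$. For large $n$ it is therefore at most $-4h$ with probability at least some absolute constant $\kappa>0$. On $E_k$ such a change forces a meeting. By (W1) and the Markov property,

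$$\kappa\,\mathbb P(E_k)\le\mathbb P(X_i\text{ and }X_j\text{ first meet after cut }k\text{ and by cut }k+L).$$

At most $L$ of the events on the right can occur together. So $\sum_k\mathbb P(E_k)\le L/\kappa$.

The position $Y_{i,k+1}$ is independent of model $n$, and it is asymptotically normal with variance at least $1/L$. Given model $n$, the index $i$ is thus critical with probability at most $h\sqrt L+o(1)$. Consequently

$$\sum_k\mathbb P(E_k,\ i\text{ is critical in slab }k)\le\frac L\kappa\,h\sqrt L+o(1)=\frac{L^{-1/2}}\kappa+o(1).$$

This handles the first alternative in (5). The second is the same with time reversed and the models exchanged: the relation $Y_i\le Y_j$ persists, $Y_i-Y_j$ has nonpositive drift, and $X_{i,k}$ has limiting variance at least $1/L$. Summing (6) over $k$ gives

$$|q_{N-L^4}-q_{L^4}|\le CL^{-1/2}+CL^5e^{-L/8}+o(1).\tag{7}$$

**Step 3: the two ends.** The variable $\Delta_{i,0}$ is asymptotically normal with variance $1$. The difference $\Delta_{i,L^4}-\Delta_{i,0}$ is asymptotically normal with mean $0$ and variance $2/L$. If exactly one of $\Delta_{i,0}$ and $\Delta_{i,L^4}$ is positive, then

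$$|\Delta_{i,0}|\le L^{-1/3}\qquad\text{or}\qquad|\Delta_{i,L^4}-\Delta_{i,0}|\ge L^{-1/3}.$$

By the bound on the normal density and Chebyshev's inequality, this has probability at most $3L^{-1/3}+o(1)$. Thus $|q_{L^4}-q_0|\le CL^{-1/3}+o(1)$. The same argument bounds $|q_N-q_{N-L^4}|$.

With (4) and (7), we obtain $\limsup_{n,n'\to\infty}|p_n-p_{n'}|\le CL^{-1/3}$. Let $L\to\infty$. ∎

Let $\mathbf Y^n=(Y^{\theta,n}_z)_{z\in\mathbb Q^2,\,\theta=\pm}$ be the dual walks from the rational points in model $n$. Extend each as a constant above its starting time. Then $\mathbf Y^n$ takes values in a countable product of copies of $C(\mathbb R)$, each with the topology of locally uniform convergence.

**Corollary 3.** *$\mathbf Y^n$ converges in law to a family $\mathbf Y=(Y_z^\theta)$ whose law depends only on $b$.*

*Proof.* Each coordinate is tight by Donsker's theorem, so the family is tight. Take finitely many of the walks, and times $t_1>\dots>t_r$ that include their starting times. The positions at $t_1^n,\dots,t_r^n$ form a Markov chain. By Proposition 2, its transition kernels satisfy $Q^n_j(x^n,\cdot)\Rightarrow Q_j(x,\cdot)$ whenever $x^n\to x$, where $Q_j$ depends on the models only through $b$. By induction on $j$ and the extended continuous mapping theorem, the chain converges in law. This determines the finite-dimensional distributions of every subsequential limit. ∎

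## 4. Tightness

**Lemma 4.** *The $U_n$ are $\mathcal K(\Pi)$-valued random variables, and their laws are tight.*

*Proof.* For $\pi\in\mathcal U_\beta\setminus\{\dagger\}$ the function $\bar\pi$ is $1$-Lipschitz. By Arzelà–Ascoli, $\mathcal U_\beta$ lies in a fixed compact subset of $\Pi$. Suppose that $\omega_k\to\omega$ site by site and that paths $\pi_k\in\mathcal U_\beta(\omega_k)$ converge. The limit either follows arrows of $\omega$ or is constantly $\pm\infty$, so it lies in $\mathcal U_\beta(\omega)$. Hence $\mathcal U_\beta(\omega)$ is compact, and $\{\omega:\mathcal U_\beta(\omega)\cap F\ne\emptyset\}$ is closed for every closed $F\subset\Pi$. Such hitting events generate the Borel sets of $\mathcal K(\Pi)$, which gives measurability.

For tightness, let

$$w_n(R,\delta)=\sup\big\{|\bar\pi(t)-\bar\pi(s)|:\ \pi\in U_n\setminus\{\dagger\},\ s,t\in[-R,R],\ |t-s|\le\delta\big\}.$$

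Fix $R>0$ and $\eta,\delta\in(0,1)$. Start walks of both types from every point of the grid $(\eta\mathbb Z\times\delta\mathbb Z)\cap[-R-1,R+1]^2$. Let $H$ be the event that each stays at distance less than $\eta$ from its grid position for time $3\delta$. For small $\delta$, (3) gives

$$\limsup_n\mathbb P(H^c)\le C_{R,\eta}\,\delta^{-1}e^{-\eta^2/(24\delta)},$$

which tends to $0$ as $\delta\to0$.

Assume that $H$ holds and $\varepsilon_n^2\le\delta$. Consider a rectangle $[a,a+3\eta]\times[s,t]\subset[-R,R]^2$ with $t-s\le\delta$. There is a grid point in $[a+\eta,a+2\eta]\times(s-\delta,s]$. Both of its walks stay in $(a,a+3\eta)$ throughout $[s,t]$. By (W2), no path of $U_n$ crosses the rectangle from one side to the other. Therefore

$$w_n(R,\delta)\le3\eta+2(1-\tanh R).$$

Here $R$ and $\eta$ are arbitrary, and $w_n$ increases with $R$. It follows that

$$\lim_{\delta\to0}\limsup_n\mathbb P(w_n(R,\delta)>\gamma)=0\qquad\text{for all }R,\gamma>0.$$

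Since $w_n(R,\delta)\le\delta/\varepsilon_n$, we may replace $\limsup_n$ by $\sup_n$.

Given $\gamma>0$, choose $\delta_k>0$ with $\sup_n\mathbb P(w_n(k,\delta_k)>1/k)\le\gamma2^{-k}$ for $k\ge1$. By Arzelà–Ascoli, the paths obeying all these modulus bounds lie, together with $\dagger$, in a compact set $D$. Then $\mathbb P(U_n\subset D)\ge1-\gamma$ for all $n$, and $\{K:K\subset D\}$ is compact in $\mathcal K(\Pi)$. ∎

## 5. Proof of the theorem

A *slalom* is a triple $g=(u,A,B)$, where $u\in\mathbb Q$ and $A,B$ are finite sets of rational points with times greater than $u$. There are countably many slaloms. Each defines an open set and a closed set of paths:

$$O_g=\{\pi:\sigma_\pi<u,\ \ x<\pi(t)\ \forall(x,t)\in A,\ \ \pi(t)<x\ \forall(x,t)\in B\},$$

$$F_g=\{\pi:\sigma_\pi=u,\ \ x\le\pi(t)\ \forall(x,t)\in A,\ \ \pi(t)\le x\ \forall(x,t)\in B\}.$$

**Lemma 5.** *Let $K\subset\Pi$ be compact with $\dagger\in K$, and let $\pi\in\Pi$. If $K$ meets $F_g$ whenever $\pi\in O_g$, then $\pi\in K$.*

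*Proof.* We may assume $\pi\ne\dagger$. Choose slaloms $g_k=(u_k,A_k,B_k)$ with $\pi\in O_{g_k}$ and $u_k\downarrow\sigma_\pi$. Arrange that $A_k$ and $B_k$ increase to the sets of all rational points, with times greater than $\sigma_\pi$, that lie left and right of $\pi$ respectively. Pick $\pi_k\in K\cap F_{g_k}$. A limit point of $(\pi_k)$ lies in $K$, starts at time $\sigma_\pi$, and agrees with $\pi$ at every later rational time. So it equals $\pi$. ∎

### Part (a)

By Corollary 3 and Lemma 4, the pairs $(U_n,\mathbf Y^n)$ are tight. Let $(\mathcal N,\mathbf Y)$ be any subsequential limit. By Skorokhod's representation theorem, assume that the convergence is almost sure. We show that $\mathbf Y$ determines $\mathcal N$.

For $z,w\in\mathbb Q^2$ and rational $u<t_z\wedge t_w$, put

$$M^n=\min_{[u^n,\,t_z^n\wedge t_w^n]}(Y_w^{-,n}-Y_z^{+,n}),\qquad M=\min_{[u,\,t_z\wedge t_w]}(Y_w^--Y_z^+).$$

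Then $M^n\to M$ almost surely. We need the events $\{M^n>0\}$ to converge as well.

When $M^n>0$, the two walks have not met. By (W1), $\mathbb P(0<M^n\le\eta)$ is therefore the same as for independent walks. So

$$\limsup_n\mathbb P(0<M^n\le\eta)\le\mathbb P(0\le M'\le\eta),$$

where $M'$ is the corresponding minimum for independent Brownian motions with drift. The variable $M'$ has no atoms, since it is the gap at time $t_z\wedge t_w$ plus an independent Brownian minimum over an interval of positive length. The right side thus tends to $0$ with $\eta$. Since $M^n\to M$, it follows that $\mathbf 1\{M^n>0\}\to\mathbf 1\{M>0\}$ in probability. Along a further subsequence, this convergence is almost sure for all $z,w,u$.

Call $g=(u,A,B)$ *passable* if $\mathbf Y$ satisfies (1), that is, if $M>0$ for all $z\in A$ and $w\in B$. We have just shown that, for large $n$, the rounded version of (1) holds in model $n$ exactly when $g$ is passable. We claim that almost surely, for every $g$,

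$$\mathcal N\cap O_g\ne\emptyset\quad\Longrightarrow\quad g\text{ is passable}\quad\Longrightarrow\quad\mathcal N\cap F_g\ne\emptyset.\tag{8}$$

For the first implication, take $\pi\in\mathcal N\cap O_g$ and $\pi_n\in U_n$ with $\pi_n\to\pi$. For large $n$, the path $\pi_n$ starts before $u^n$ and has the rounded points of $A$ on its left and those of $B$ on its right. Apply Lemma 1 to its restriction to $[u^n,\infty)$.

For the second, Lemma 1 supplies, for all large $n$, a path of $U_n$ that starts at time $u^n$ and passes on the correct side of the rounded points. Since $U_n\to\mathcal N$, these paths have a limit point in $\mathcal N$. It lies in $F_g$.

Clearly $\dagger\in\mathcal N$. By (8) and Lemma 5, a path $\pi$ belongs to $\mathcal N$ if and only if every $g$ with $\pi\in O_g$ is passable. Explicitly,

$$\mathcal N=\left\{\pi\in\Pi:\ \begin{array}{l}Y_z^+<Y_w^-\text{ on }(\sigma_\pi,t_z\wedge t_w]\text{ whenever }z,w\in\mathbb Q^2,\\ t_z,t_w>\sigma_\pi,\ z\text{ is left of }\pi\text{ and }w\text{ is right of }\pi\end{array}\right\}.\tag{9}$$

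Conditions (8) and $\dagger\in\mathcal N$ define a Borel set of pairs $(\mathcal N,\mathbf Y)$, and (9) holds on that set. So the conditional law of $\mathcal N$ given $\mathbf Y$ is the point mass at the set in (9). By Corollary 3, the law of $\mathbf Y$ depends only on $b$. Hence all subsequential limits have the same law, which depends only on $b$. This defines $\mathcal N_b$ and proves (a).

### Part (b)

The map $S_\varepsilon$ is a homeomorphism of $\Pi$, and hence of $\mathcal K(\Pi)$. So $S_\varepsilon(U_n)\Rightarrow S_\varepsilon(\mathcal N_b)$. On the other hand, $S_\varepsilon(U_n)=S_{\varepsilon\varepsilon_n}(\mathcal U_{\beta_n})$ and $\beta_n/(\varepsilon\varepsilon_n)\to b/\varepsilon$. By (a), the same sequence converges to $\mathcal N_{b/\varepsilon}$.

### Part (c)

The forward walks from rational points are tight by Donsker's theorem. Include them in the almost surely convergent subsequence above. Their limits $X_z^\theta$ belong to $\mathcal N_b$, and $X^\theta_z$ is a Brownian motion from $z$ with drift $\theta b$.

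If $b>0$, the paths $X^+_{(0,0)}$ and $X^-_{(0,0)}$ differ almost surely, by the law of large numbers. So $\mathcal N_b$ has at least two paths from the origin, and its law is not that of $\mathcal W$.

If $b=0$, then by (a) we may take $\beta_n=0$. The two types coincide, and we drop them from the notation. The limits $X_z$ are now coalescing Brownian motions. This is a classical consequence of Donsker's theorem [1]. Indeed, finitely many coalescing paths are obtained from independent ones by letting each in turn follow the first earlier-listed path it meets. This operation is almost surely continuous at independent Brownian motions, because they cross immediately on meeting.

Thus the closure $\mathcal W$ of $\{X_z:z\in\mathbb Q^2\}$ is a Brownian web contained in $\mathcal N_0$. It contains $\dagger=\lim_kX_{(0,k)}$.

Conversely, let $\pi\in\mathcal N_0$, and let $g=(u,A,B)$ be a slalom with $\pi\in O_g$. By (8), $g$ is passable. So there is a rational $x$ with

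$$\max_{z\in A}Y_z(u)<x<\min_{w\in B}Y_w(u).$$

For large $n$ the rounded inequalities hold in model $n$. By (W3), the walk from $(x,u)$ then has the rounded points of $A$ on its left and those of $B$ on its right. Hence $X_{(x,u)}\in\mathcal W\cap F_g$. Lemma 5 gives $\pi\in\mathcal W$, so $\mathcal N_0=\mathcal W$. ∎

## References

1. R. Arratia, *Coalescing Brownian motions on the line*, Ph.D. thesis, University of Wisconsin, Madison, 1979.
2. N. Berestycki, C. Garban and A. Sen, Coalescing Brownian flows: a new approach, *Ann. Probab.* 43 (2015). arXiv:1307.4313.
3. F. Caravenna, R. Sun and N. Zygouras, The critical 2d stochastic heat flow, *Invent. Math.* 233 (2023).
4. A. Etheridge, N. Freeman and D. Straulino, The Brownian net and selection in the spatial Λ-Fleming–Viot process, *Electron. J. Probab.* 22 (2017). arXiv:1506.01158.
5. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
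6. L. R. G. Fontes, M. Isopi, C. M. Newman and K. Ravishankar, The Brownian web: characterization and convergence, *Ann. Probab.* 32 (2004). arXiv:math/0311254.
7. J. W. Lindeberg, Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung, *Math. Z.* 15 (1922).
8. C. M. Newman, K. Ravishankar and E. Schertzer, Marking (1,2) points of the Brownian web and applications, *Ann. Inst. H. Poincaré Probab. Statist.* 46 (2010). arXiv:0806.0158.
9. K. Ravishankar and K. Saha, Convergence of a drainage network model with branching to the Brownian net, arXiv:2610.40555.
10. E. Schertzer, R. Sun and J. M. Swart, The Brownian web, the Brownian net, and their universality, in *Advances in Disordered Systems, Random Processes and Some Applications*, Cambridge University Press, 2017. arXiv:1506.00724.
11. R. Sun and J. M. Swart, The Brownian net, *Ann. Probab.* 36 (2008), 1153–1208. arXiv:math/0610625.
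12. R. Sun, J. M. Swart and J. Yu, Universality of the Brownian net, arXiv:2401.09370.
13. B. Tóth and W. Werner, The true self-repelling motion, *Probab. Theory Related Fields* 111 (1998).
14. L.-C. Tsai, Stochastic heat flow by moments, preprint, 2024.
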